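\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\title[Resolutions and ranks of complete symmetric polynomials]{Resolutions, Waring ranks and cactus ranks of complete symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\ann}{\operatorname{ann}}
\newcommand{\wrk}{\operatorname{wr}}
\newcommand{\crk}{\operatorname{cr}}
\newcommand{\brk}{\operatorname{br}}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}

\begin{document}

\begin{abstract}
Boij, Migliore, Mir\'o-Roig and Nagel proved that the complete symmetric polynomial of degree $2d$ or $2d+1$ in $n$ variables defines a compressed Gorenstein algebra and has Waring rank at most $\binom{n+d}{d}$. We compute all graded Betti numbers of this algebra.

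In even degree we lower the bound on the Waring rank for every $n\ge2$ and $d\ge 1$. For fixed $d$, this determines the Waring, cactus and border ranks up to $O(n^{d-2})$.

In odd degree we show that $\binom{n+d}{d}$ is the cactus rank for $n\ge 2d^2+3d$, and the Waring rank for $n\ge 64d(2+\ln d)^3$. The second range is optimal up to a factor $O(\ln^3 d)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x_1,\dots,x_n]$ act by differentiation on $E=\C[X_1,\dots,X_n]$, and put $s_j=\dim S_j$. The \emph{Waring rank} $\wrk(F)$ of a form $F\in E$ is the least number of powers of linear forms that add up to $F$. Its \emph{border rank} $\brk(F)$ is the least $r$ such that $F$ is a limit of forms of Waring rank at most $r$. Its \emph{cactus rank} $\crk(F)$ is the least degree of a finite scheme $Z\subset\mathbb P^{n-1}$ that is \emph{apolar} to $F$, meaning that $I_Z\subseteq\ann(F)$.

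Let $h_{n,e}$ be the sum of all monomials of degree $e$ in $E$. Boij, Migliore, Mir\'o-Roig and Nagel \cite[Theorem 2.11]{BMMN} proved that $S/\ann(h_{n,e})$ is compressed and has the Strong Lefschetz Property; compressedness was also obtained by Gesmundo and Landsberg \cite{GL}. Together with the power sum decomposition of \cite[Theorem 3.2]{BMMN}, this gives
\begin{equation}\label{eq:known}
 s_d\le\crk(h_{n,e})\le\wrk(h_{n,e})\le\binom{n+d}{d}=s_d+s_{d-1}+\dots+s_0
\end{equation}
for $e=2d$ and $e=2d+1$. In odd degree that decomposition is equivalent to the cubature formula of Grundmann and M\"oller \cite{GM} for the simplex. The authors of \cite{BMMN} expect it to be minimal when $n>2d+1$, and they prove this for cubics. They also note that their bound can be lowered for quartics. We sharpen both their result on the Hilbert function and the bounds \eqref{eq:known}.

In Section~\ref{sec:res} we pass from the Hilbert function to the minimal free resolution. In even degree the Betti numbers are forced by compressedness. In odd degree they are not, and \cite{BMMN} finds them for cubics. Theorem~\ref{thm:betti} gives them in every odd degree. In particular, for $n\ge3$ the ideal $\ann(h_{n,2d+1})$ is generated in degree $d+1$ if $d$ is odd, and needs exactly one further generator if $d$ is even. It follows that $\brk(h_{n,2d+1})=\binom{n+d}{d}-O(n^{d-2})$ for fixed $d$ (Corollary~\ref{cor:border}).

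Section~\ref{sec:even} treats even degree. Theorem~\ref{thm:even} lowers the upper bound in \eqref{eq:known} by $\binom{n+d-3}{d-1}$ for all $n\ge2$ and $d\ge 1$. This reduces the gap between the two sides from order $n^{d-1}$ to order $n^{d-2}$. The same theorem gives the stronger bound
\[
 s_d+2s_{d-2}+2s_{d-4}+\cdots
\]
for the cactus and border ranks, and for the Waring rank when $n$ is large. For comparison, Han, Ju, Kim, Kim and Sim \cite{HJKKS}, completing work of Lee \cite{Lee}, recently showed that the elementary symmetric polynomial of degree $2d$ has rank $\binom nd+2\binom n{d-2}+2\binom n{d-4}+\cdots$.

In Section~\ref{sec:odd} we turn to the ranks in odd degree. By Theorem~\ref{thm:odd},
\[
 \crk(h_{n,2d+1})=\binom{n+d}{d}\quad\text{for } n\ge2d^2+3d,
\]
\[
 \wrk(h_{n,2d+1})=\binom{n+d}{d}\quad\text{for } n\ge64d(2+\ln d)^3,
\]
and the minimal scheme, respectively decomposition, is unique. Equality fails for $n\le d$, so the number of variables from which the decomposition is always minimal is $d^{1+o(1)}$. We do not reach the whole range $n>2d+1$, nor the exact rank in even degree (see Remarks~\ref{rmk:even} and~\ref{rmk:odd}).

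\section{The resolution of the Gorenstein algebra defined by a complete symmetric polynomial}\label{sec:res}

In this section $n\ge3$, $d\ge1$, $I=\ann(h_{n,2d+1})$ and $\ell=x_1+\dots+x_n$. With $\partial_i=\partial/\partial x_i$, consider the following operators on $S$:
\[
 H_i=2x_i\partial_i+1,\qquad D_i=x_i\partial_i^2+\partial_i,\qquad D=D_1+\dots+D_n.
\]
By \cite[Theorems 2.11 and 2.12]{BMMN}, $I_j=0$ for $j\le d$, and $I_{d+1}$ consists of the forms $f$ with $\ell\circ\Phi(f)=0$, where $\Phi(x^\alpha)=\alpha!X^\alpha$. Since $\ell\circ\Phi(f)=\Phi(Df)$, we have $I_{d+1}=S_{d+1}\cap\ker D$.

\begin{notation}
Let $\Lambda$ be the exterior algebra on $e_1,\dots,e_n$ and let $\iota_i$ be contraction with the $i$-th dual basis vector. On $\Lambda\otimes S$ put
\[
 \kappa=\sum_i\iota_i\otimes x_i,\qquad \eta=\sum_i\iota_i\otimes H_i,\qquad \delta=\sum_i\iota_i\otimes D_i.
\]
These operators have square zero and anticommute, because $\iota_i^2=0$ and operators in different variables commute. Let
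\[
 C=\ker\eta,\qquad K=C\cap\ker\kappa,\qquad N=K\cap\ker\delta,
\]
and write $C^p_a$, $K^p_a$, $N^p_a$ for the components in $\Lambda^p\otimes S_a$.
\end{notation}

\begin{lemma}\label{lem:strand}
For $p\ge0$ we have $\beta_{p+1,p+d+1}(S/I)=\dim N^p_{d+1}-\dim N^p_d$.
\end{lemma}

\begin{proof}
As $I$ starts in degree $d+1$, this Betti number is the dimension of the space of $\omega\in\Lambda^p\otimes S_{d+1}$ with $\kappa\omega=D\omega=0$. From $[D_i,x_i]=H_i$, $[D_i,H_i]=2D_i$ and $[H_i,x_i]=2x_i$ we get
\[
 [D,\kappa]=\eta,\quad[D,\eta]=2\delta,\quad[D,\delta]=0,\quad
 [\ell,\kappa]=0,\quad[\ell,\eta]=-2\kappa,\quad[\ell,\delta]=-\eta.
\]
Hence $N$ is stable under $D$ and $\ell$, and the space in question is the kernel of $D\colon N^p_{d+1}\to N^p_d$. The operators $D$ and $\ell$ are adjoint for the hermitian product in which the monomials $x^\alpha/\alpha!$ are orthonormal. Thus $D\ell$ is injective, hence bijective on $N^p_d$, and $D$ maps $N^p_{d+1}$ onto $N^p_d$.
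\end{proof}

\begin{lemma}\label{lem:koszul}
As a graded complex of vector spaces, $(C,\kappa)$ is isomorphic to the Koszul complex of $x_1-x_n,\dots,x_{n-1}-x_n$ on $S$. The complex $(C,\delta)$ is exact at $C^p$ for $p\le n-2$.
\end{lemma}

\begin{proof}
Each $H_i$ is invertible. Conjugation by the automorphism $e_J\otimes f\mapsto e_J\otimes(\prod_{i\in J}H_i)f$ turns $\eta$, $\kappa$ and $\delta$ into
\[
 \sum_i\iota_i,\qquad\sum_i\iota_i\otimes x_iH_i^{-1},\qquad\sum_i\iota_i\otimes D_iH_i^{-1}.
\]
The kernel of the first operator is $\Lambda\langle e_1-e_n,\dots,e_{n-1}-e_n\rangle\otimes S$. The operators $x_iH_i^{-1}$ and $D_iH_i^{-1}$ raise and lower the exponent of $x_i$, with non-zero weights. So one rescaling of the monomials turns every $x_iH_i^{-1}$ into $x_i$, which proves the first claim. Another turns every $D_iH_i^{-1}$ into $\partial_i$. The Koszul complex of the operators $\partial_i-\partial_n$ is the graded dual of that of a regular sequence of length $n-1$, so it has homology only for $p=n-1$.
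\end{proof}

It follows that $K^p=0$ for $p\ge n-1$, and that $\dim K^p_a-\dim K^p_{a-1}$ is the dimension of the space of Koszul $p$-cycles with coefficients of degree $a$ over a polynomial ring in $n-1$ variables. For $a\ge1$ this is (see \cite{BE})
\[
 \chi(a,p)=\binom{n+a-2}{a+p}\binom{a+p-1}{p}=\frac{p+1}{a+p}\binom{n-1}{p+1}s_{a-1}.
\]
For $a\le0$ it is zero, except that it is $1$ when $a=p=0$.

\begin{lemma}\label{lem:homology}
The complex $(K,\delta)$ is exact at $K^p$ for $1\le p\le n-3$. Its homology at $K^0_a$ has dimension $\lfloor a/2\rfloor+1$ for $a\ge0$.
\end{lemma}

\begin{proof}
Write $\mathcal H^p_a$ for homology with respect to $\delta$ at the component in $\Lambda^p\otimes S_a$. The sequence $0\to K\to C\to\kappa C\to0$ gives exact sequences
\[
 \mathcal H^{p+1}_{a-1}(C)\to\mathcal H^p_a(\kappa C)\to\mathcal H^p_{a-2}(K)\to\mathcal H^p_{a-2}(C).
\]
By Lemma~\ref{lem:koszul} the outer terms vanish for $0\le p\le n-3$. By the same lemma $(\kappa C)^p=K^p$ for $p\ge1$, while $(\kappa C)^0_a$ has codimension one in $K^0_a$ for $a\ge0$. Therefore $\mathcal H^p_a(K)\cong\mathcal H^p_{a-2}(K)$ for $1\le p\le n-3$, and $\dim\mathcal H^0_a(K)=\dim\mathcal H^0_{a-2}(K)+1$ for $a\ge 0$. Both claims follow by induction on $a$.
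\end{proof}

\begin{thm}\label{thm:betti}
For $0\le p\le n-2$ put
\[
 b_p=\varepsilon_p+\sum_{j=0}^{\min(p,d)}(-1)^j\chi(d+1-j,\,p-j),
\]
where $\varepsilon_p=(-1)^d$ if $1\le p<d$ and $d-p$ is odd, and $\varepsilon_p=0$ otherwise. The graded Betti numbers of $S/\ann(h_{n,2d+1})$ are $\beta_{0,0}=\beta_{n,n+2d+1}=1$ and
\[
 \beta_{i,i+d}=\beta_{n-i,\,n-i+d+1}=b_{i-1},\qquad i=1,\dots,n-1,
\]
and all others vanish. Moreover, $\beta_{1,d+2}$ is $1$ for even $d$ and $0$ for odd $d$.
\end{thm}

\begin{proof}
The resolution is self-dual and $I$ starts in degree $d+1$, so it suffices to prove that $\beta_{p+1,p+d+1}=b_p$. For $p=0$ this says that $\dim I_{d+1}=s_{d+1}-s_d$. For $1\le p\le n-2$, Lemma~\ref{lem:homology} and the Euler characteristic of $K^p_a\to K^{p-1}_{a-1}\to\dots\to K^0_{a-p}$ give
\[
 \dim N^p_a=\sum_{j=0}^p(-1)^j\dim K^{p-j}_{a-j}-(-1)^p\dim\mathcal H^0_{a-p}(K).
\]
Subtract the case $a=d$ from the case $a=d+1$. The last term contributes $-(-1)^p=(-1)^d$ if $d+1-p$ is even and non-negative, and nothing otherwise. When $p=d+1$ this contribution cancels that of $K^0_0$. The difference is thus $b_p$, and Lemma~\ref{lem:strand} applies.

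Finally, $\beta_{1,d+2}=\dim I_{d+2}-nb_0+b_1$. Here
\[
 \dim I_{d+2}=s_{d+2}-s_{d-1}=\chi(d+2,0)+\chi(d+1,0)+\chi(d,0)
\]
and $\chi(d+1,1)=(n-1)\chi(d+1,0)-\chi(d+2,0)$. Hence $\beta_{1,d+2}=\varepsilon_1$.
\end{proof}

\begin{cor}\label{cor:border}
For fixed $d$ we have $\brk(h_{n,2d+1})=\binom{n+d}{d}-O(n^{d-2})$.
\end{cor}

\begin{proof}
We use the Koszul flattenings of Landsberg and Ottaviani \cite{LO}. For $F\in E_{2d+1}$, the map $\Lambda^{p+1}\otimes S_d\to\Lambda^p\otimes E_d$ given by $\omega\mapsto(\kappa\omega)\circ F$ depends linearly on $F$. It has rank $\binom{n-1}{p}$ when $F$ is a power of a linear form. For $F=h_{n,2d+1}$ its rank is
\[
 \binom{n+d}{d+p+1}\binom{d+p}{p}-b_p=\binom{n-1}{p}s_d+\chi(d+1,p)-b_p.
\]
Take $p=\lfloor n/2\rfloor$ and divide by $\binom{n-1}p$. By Theorem~\ref{thm:betti} and the second expression for $\chi$, the border rank is at least $s_d+\frac{p}{d+p-1}s_{d-1}-O(n^{d-2})$. Now compare with \eqref{eq:known}.
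\end{proof}

\section{Shorter power sum decompositions in even degree}\label{sec:even}

In this section $n\ge2$, $d\ge1$ and $m=n-1$. We single out the variable $X_n$ and write $h_{n,2d}$ as a sum of binary forms of small rank. For $\gamma\in\mathbb N^m$ let $L_\gamma=\sum_{i=1}^m(2\gamma_i+1)X_i$, and let $t_k=\binom{m+k-1}{k}$ be the number of $\gamma$ with $|\gamma|=k$. We write $(m)_a=m(m+1)\cdots(m+a-1)$ and $\ii=\sqrt{-1}$. Rows and columns of matrices are numbered from $0$.

\begin{lemma}\label{lem:average}
For each $e\ge0$ there is a polynomial $P_e(u)$ of degree $e$ with coefficients in $E_e$ such that
\[
 \frac1{t_k}\sum_{|\gamma|=k}L_\gamma^e=P_e(2k+m)\qquad\text{for all }k\ge0.
\]
It satisfies $P_e(-u)=(-1)^eP_e(u)$, and its leading coefficient is $e!\,h_{m,e}/(m)_e$.
\end{lemma}

\begin{proof}
Let $\alpha\in\mathbb N^m$ and $a=|\alpha|$. Multiplying generating functions, one finds that the averages of $\prod_i\binom{\gamma_i}{\alpha_i}$ and $\prod_i\binom{-1-\gamma_i}{\alpha_i}$ over $|\gamma|=k$ are
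\[
 \frac{k(k-1)\cdots(k-a+1)}{(m)_a}\qquad\text{and}\qquad(-1)^a\frac{(k+m)_a}{(m)_a}.
\]
So the average of any polynomial in $\gamma$ is a polynomial in $k$ of at most the same degree, and the substitution $\gamma_i\mapsto-1-\gamma_i$ corresponds to $k\mapsto-m-k$. These substitutions change the signs of $L_\gamma$ and of $u=2k+m$. The average of $\prod_i(2\gamma_i+1)^{\alpha_i}$ has leading term $\alpha!\,u^a/(m)_a$, which gives the last claim.
\end{proof}

\begin{dfn}
For $0\le j\le d$ and $0\le a\le2d$ put
\[
 u_j=2(d-j)+m,\qquad w_j=\prod_{0\le l\le d,\ l\ne j}(u_j^2-u_l^2)^{-1},\qquad B_a=\frac{a!\,(m)_{2d-a}}{(m)_{2d}}.
\]
Laurent polynomials $M_0(u),\dots,M_{2d}(u)$ are \emph{admissible} if each $M_a-B_au^a$ is a linear combination of those powers $u^{a-2},u^{a-4},\dots$ whose exponent is at least $-1$.
\end{dfn}

\begin{prop}\label{prop:identity}
Let $M_0,\dots,M_{2d}$ be admissible. Let $T_0,\dots,T_d$ be square matrices of sizes $\mu_0,\dots,\mu_d$ with $M_a(u_j)=(T_j^a)_{00}$ for all $a$ and $j$. Then
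\begin{equation}\label{eq:identity}
 h_{n,2d}=\frac{(m)_{2d}}{(2d)!}\sum_{j=0}^d\frac{w_j}{t_{d-j}}\sum_{|\gamma|=d-j}\bigl((L_\gamma+X_nT_j)^{2d}\bigr)_{00}.
\end{equation}
The cactus and border ranks of $h_{n,2d}$ are at most $\sum_j\mu_jt_{d-j}$, and so is the Waring rank if every $T_j$ is diagonalizable.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:average} the double sum equals
\[
 \sum_{a=0}^{2d}\binom{2d}{a}X_n^a\sum_{j=0}^dw_jM_a(u_j)P_{2d-a}(u_j).
\]
The product $M_aP_{2d-a}$ is an even polynomial of degree $2d$: a pole of $M_a$ occurs only for odd $a$, and then $P_{2d-a}(0)=0$. By Lagrange interpolation in $u^2$, the sum over $j$ is the coefficient of $u^{2d}$ in this product. We obtain $\frac{(2d)!}{(m)_{2d}}\sum_aX_n^ah_{m,2d-a}$, which proves \eqref{eq:identity}.

Each summand in \eqref{eq:identity} is a binary form in $L_\gamma$ and $X_n$, annihilated by the homogenized characteristic polynomial of $T_j$. By Sylvester's theorem its cactus and border ranks are at most $\mu_j$. If $T_j$ is diagonalizable, the summand is a linear combination of the powers $(L_\gamma+yX_n)^{2d}$ with $y$ an eigenvalue of $T_j$. All three ranks are subadditive.
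\end{proof}

We construct admissible families from the Jacobi matrices of Gaussian quadrature (see \cite{Gau}). The numbers $B_0,\dots,B_{2d}$ are moments of the probability density $(m+2d)(1+y)^{-m-2d-1}$ on $(0,\infty)$. Hence there is a symmetric tridiagonal matrix $\mathcal J$ of size $d+1$, with $c_l=\mathcal J_{l-1,l}>0$, such that $(\mathcal J^a)_{00}=B_a$ for $a\le2d$. These equations do not involve $\mathcal J_{dd}$. For later use we take $\mathcal J_{dd}=(2d+1+(d+1)\ii)/m$.

Let $\mathcal N$ be the matrix of the same size which, for every even $l<d$, has the block
\[
 c_{l+1}\begin{pmatrix}\ii u_lu_{l+1}&-u_l^2\\-u_{l+1}^2&-\ii u_lu_{l+1}\end{pmatrix}
\]
in rows and columns $l,l+1$, and is zero elsewhere. Each block has trace and determinant zero, so $\mathcal N^2=0$.

\begin{lemma}\label{lem:pencil}
Let $J(u)=u\mathcal J+u^{-1}\mathcal N$. The entries $M_a(u)=(J(u)^a)_{00}$ are admissible. Moreover $M_a(u_j)=(T_j^a)_{00}$, where $T_j$ is the upper left block of $J(u_j)$ of size $2\lfloor j/2\rfloor+1$.
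\end{lemma}

\begin{proof}
Expand $J(u)^a$ into words in $u\mathcal J$ and $u^{-1}\mathcal N$. In a non-zero word no two factors $\mathcal N$ are adjacent, so the exponent of $u$ is at least $-1$. This gives admissibility.

For even $l<d$, the entry $(l,l+1)$ of $J(u_l)$ and the entry $(l+1,l)$ of $J(u_{l+1})$ vanish. Both matrices are tridiagonal, so both are block triangular with a first block of size $l+1$. If $j=d$ is even, then $T_j$ is the whole matrix.
\end{proof}

To obtain diagonalizable matrices for every $n$, we keep only the first block of $\mathcal N$. This leaves room for a perturbation.

\begin{lemma}\label{lem:perturb}
The hypotheses of Proposition~\ref{prop:identity} can be met by diagonalizable matrices with $\mu_1=1$ and $\mu_j=j+1$ for $j\ne1$.
\end{lemma}

\begin{proof}
Let $\mathcal N_0$ be obtained from $\mathcal N$ by setting all blocks but the first equal to zero. Let $\mathcal N_1$ have the entries $-c_{l+1}u_l^2$ at $(l,l+1)$ for $2\le l<d$, and zeros elsewhere. Put $J'(u)=u\mathcal J+u^{-1}(\mathcal N_0+\mathcal N_1)$ and $M_a(u)=(J'(u)^a)_{00}$.

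Conjugate $J'(u)$ by a diagonal matrix so that, for $l\ge2$, the entry $(l,l+1)$ is multiplied by $u$ and the entry $(l+1,l)$ is divided by $u$. This leaves $M_a$ unchanged and gives $G+u^{-1}\mathcal N_0$, where $G$ is a polynomial matrix whose rows $0$ and $1$ are divisible by $u$. Since $\mathcal N_0^2=0$ and $u^{-1}\mathcal N_0G$ is polynomial, every word in $G$ and $u^{-1}\mathcal N_0$ has at most a simple pole. So the $M_a$ are admissible. As before, $M_a(u_j)=(T_j^a)_{00}$ for the upper left block $T_j$ of $J'(u_j)$ of size $\mu_j$. All entries of $T_j$ next to the diagonal are non-zero.

Any tridiagonal matrix $T$ of size $j+1$ with the latter property satisfies the following.
\begin{enumerate}
\item The numbers $(T^a)_{00}$, $1\le a\le2j$, do not involve $T_{jj}$. As functions of the $2j$ entries $T_{00},T_{01},T_{11},\dots,T_{j-1,j}$ they have an invertible triangular Jacobian matrix.
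\item The characteristic polynomial is $f-T_{jj}g$, with $f$ and $g$ independent of $T_{jj}$ and coprime by the three-term recurrence. So it is squarefree for all but finitely many values of $T_{jj}$.
\end{enumerate}
Now treat $j=2,\dots,d$ in turn. By (1) and (2) we can replace $T_j$ by a nearby matrix with distinct eigenvalues which reproduces the current values $M_a(u_j)$ for $a\le2j$. For $a>2j$ we restore the equality $M_a(u_j)=(T_j^a)_{00}$ by adding to $M_a$ a multiple of $u^{-\epsilon}\prod_{l<j}(u^2-u_l^2)$, where $\epsilon\in\{0,1\}$ has the parity of $a$. This preserves admissibility and the values at $u_0,\dots,u_{j-1}$. The changes at each step can be made arbitrarily small by making those at the earlier steps small enough, so all steps can be carried out.
\end{proof}

\begin{thm}\label{thm:even}
Let $n\ge2$ and $d\ge1$.
\begin{enumerate}
\item $\wrk(h_{n,2d})\le\binom{n+d}{d}-\binom{n+d-3}{d-1}=s_d+\binom{n+d-2}{d-2}+\binom{n+d-3}{d-2}$.
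\item The cactus and border ranks of $h_{n,2d}$ are at most $s_d+2s_{d-2}+2s_{d-4}+\cdots$.
\item For each $d$ and all sufficiently large $n$, the bound in (2) holds for $\wrk(h_{n,2d})$.
\end{enumerate}
In particular, for fixed $d$ all three ranks are $\binom{n+d-1}{d}+O(n^{d-2})$.
\end{thm}

\begin{proof}
We apply Proposition~\ref{prop:identity}. Part (1) follows from Lemma~\ref{lem:perturb}, since $\sum_j(j+1)t_{d-j}=\binom{n+d}{d}$. Part (2) follows from Lemma~\ref{lem:pencil}, since
\[
 \sum_{j\ge0}(2\lfloor j/2\rfloor+1)z^j\cdot\sum_{k\ge0}t_kz^k=\frac{1+z^2}{1-z^2}\cdot\frac1{(1-z)^n}.
\]

For (3) we show that the matrices $T_j$ of Lemma~\ref{lem:pencil} have distinct eigenvalues for large $m$. As $m\to\infty$ we have $u_j/m\to1$ and $m^aB_a\to a!$, and the numbers $a!$ are the moments of the Laguerre weight. The entries of a Jacobi matrix depend continuously on the moments, so $mc_l\to l$, and $m\mathcal J_{ll}\to2l+1$ for $l<d$. With our choice of $\mathcal J_{dd}$, the matrix $T_j$ therefore tends to the block diagonal matrix with blocks
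\[
 (1+\ii)\qquad\text{and}\qquad
 \begin{pmatrix}4k-1-(2k-1)\ii&2k\\2k&4k+1+(2k+1)\ii\end{pmatrix},\quad1\le k\le j/2.
\]
Its eigenvalues are $1+\ii$ and $4k+\ii\pm\sqrt{1+4k\ii}$. Their imaginary parts are distinct, because $|\operatorname{Im}\sqrt{1+4k\ii}|$ is positive and strictly increasing for $k\ge1$.

The last statement follows from (1), as the catalecticant rank $s_d$ is a lower bound for all three ranks.
\end{proof}

\begin{rmk}\label{rmk:even}
These bounds are not always exact. For $d=2$ they read $s_2+2$, while \cite[Remark 3.3]{BMMN} gives $s_2+1$ for $n\ne14$; see also Stroud \cite{Str}. The interest of Theorem~\ref{thm:even} lies in degrees six and higher.
\end{rmk}

\section{Waring and cactus ranks in odd degree}\label{sec:odd}

In this section $n>d\ge1$ and $F=h_{n,2d+1}$. For $\beta=(\beta_0,\dots,\beta_n)\in\mathbb N^{n+1}$ with $|\beta|=d$, let $z_\beta=(2\beta_1+1,\dots,2\beta_n+1)$. The decomposition of \cite[Theorem 3.2]{BMMN} is
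\begin{equation}\label{eq:GM}
 F=\frac1{2^{2d}(2d+1)!}\sum_{|\beta|=d}(-1)^{\beta_0}\binom{n+2d}{\beta_0}\Bigl(\sum_{i=1}^n(2\beta_i+1)X_i\Bigr)^{2d+1}.
\end{equation}
As $n>d$, the smallest coordinate of each $z_\beta$ is $1$. So the $z_\beta$ define a set $\Gamma\subset\mathbb P^{n-1}$ of $\binom{n+d}{d}$ distinct points. We identify $\beta$ with its point.

We shall compare \eqref{eq:GM} with a second decomposition through the Hilbert function of their difference, as in the Cayley--Bacharach approach to identifiability \cite{COV,AC}. On the one hand, the growth of this function from degree $d$ to $d+1$ is bounded above by the failure of a subset of $\Gamma$ to impose independent conditions. On the other hand, a matrix factorization bounds it from below.

\begin{notation}
For $T\subseteq\Gamma$ and $0\le i\le n$ put
\[
 \nu_j(T)=|T|-\dim(S/I_T)_j,\qquad\sigma(T)=\sum_{\beta\in T}\frac1{\|\beta\|_\infty},\qquad\Gamma_i=\{\beta\in\Gamma:\beta_i=0\},
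\]
where $\|\beta\|_\infty=\max(\beta_0,\dots,\beta_n)$.
\end{notation}

We use three elementary facts. Removing a point from $T$ lowers $\nu_j(T)$ by at most one. For a linear subspace $\Pi$, restriction to a general hyperplane through $\Pi$ gives
\begin{equation}\label{eq:residual}
 \nu_j(T)\le\nu_j(T\cap\Pi)+\nu_{j-1}(T\setminus\Pi).
\end{equation}
Finally, each $\beta$ has at most $d$ non-zero entries, so by averaging
\begin{equation}\label{eq:facet}
 |T\setminus\Gamma_i|\le\frac d{n+1}|T|\quad\text{for some }i.
\end{equation}

\begin{lemma}\label{lem:facet}
Fix $i\in\{0,\dots,n\}$.
\begin{enumerate}
\item For each $\gamma\in\mathbb N^{n+1}$ with $\gamma_i=0$ there is a form $f_\gamma$ of degree $|\gamma|$ which is non-zero at $\beta\in\Gamma_i$ if and only if $\beta\ge\gamma$ entrywise. In particular, $\nu_d(\Gamma_i)=0$.
\item The set $\{\beta\in\Gamma_i:\|\beta\|_\infty\le k\}$ is the common zero set of forms of degree $k+1$.
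\item Every subset of $\Gamma_i$ is the common zero set of forms of degree $d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_0=-(x_1+\dots+x_n)$, $a_0=-(n+2d)$ and $a_1=\dots=a_n=1$. Then $x_j(z_\beta)=2\beta_j+a_j$ for $0\le j\le n$. Consider the linear forms $t=x_i/a_i$ and $y_j=(x_j-a_jt)/2$ for $j\ne i$. They satisfy $\sum_jy_j=dt$, so the $y_j$ span $S_1$. For $\beta\in\Gamma_i$ we have $t(z_\beta)=1$ and $y_j(z_\beta)=\beta_j$. Thus
\[
 f_\gamma=\prod_{j\ne i}\ \prod_{l=0}^{\gamma_j-1}(y_j-lt)
\]
satisfies (1). For (2) take the forms $\prod_{l=0}^k(y_j-lt)$, $j\ne i$. They have no common zero with $t=0$. At a common zero with $t=1$, the $y_j$ are integers in $[0,k]$ with sum $d$. For (3) take the forms from (2) with $k=d$, together with $tf_\gamma$ for each point $\gamma\in\Gamma_i$ to be omitted.
\end{proof}

The next two lemmas show that points with a large entry contribute little to $\nu_d$. The first breaks ties by random weights, in the spirit of the isolation lemma \cite{MVV} and of the exponential shifts in \cite{MPX}.

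\begin{lemma}\label{lem:isolate}
If $n\ge3$, $T\subseteq\Gamma_i$ and $r\ge1$, then $\nu_{d-r}(T)\le6r\,\sigma(T)\ln n$.
\end{lemma}

\begin{proof}
Indices $j,l$ run over the $n$ values different from $i$. Let $q=\ln n$, let the $\xi_j$ be independent standard exponential random variables, and put $\mu(\beta)=\max_j\beta_j^q/\xi_j$. Say that $\beta$ is \emph{isolated at $j$} if $\beta_j\ge r$ and
\[
 \beta_j^q/\xi_j>(\beta_l+r)^q/\xi_l\qquad\text{for all }l\ne j.
\]
This happens for at most one $j$. Suppose it does, and let $\gamma$ be obtained from $\beta$ by lowering $\beta_j$ by $r$. The form $f_\gamma$ has degree $d-r$ and is non-zero at $\beta$. If it is non-zero at another point $\beta'\in\Gamma_i$, then $\beta'_j<\beta_j$ and $\beta'_l\le\beta_l+r$ for $l\ne j$, so $\mu(\beta')<\mu(\beta)$. Ordering the isolated points by $\mu$, we see that they impose independent conditions in degree $d-r$. Hence $\nu_{d-r}(T)$ is at most the expected number of points of $T$ that are not isolated.

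It remains to show that $\beta$ is isolated with probability at least $1-6rq/\|\beta\|_\infty$. We may assume $\|\beta\|_\infty>6r$. For $\beta_j\ge r$, the probability of being isolated at $j$ is $\beta_j^q/(\beta_j^q+\sum_{l\ne j}(\beta_l+r)^q)$. The vector $(r,\dots,r)$ has $q$-norm $rn^{1/q}<3r$. By the triangle inequality and Bernoulli's inequality, the total probability is therefore at least
\[
 \frac{\sum_j\max(\beta_j-r,0)^q}{\sum_l(\beta_l+r)^q}\ge\Bigl(\frac{\|\beta\|_q-3r}{\|\beta\|_q+3r}\Bigr)^q\ge1-\frac{6rq}{\|\beta\|_\infty}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:nullity}
Let $b=\lceil\ln d\rceil+1$ and $\theta=bd/n$. If $n\ge\max(5,b^2)$ and $\theta\le1/4$, then $\nu_d(T)\le12\,\theta\,\sigma(T)\ln n$ for every $T\subseteq\Gamma$.
\end{lemma}

\begin{proof}
Choose disjoint blocks $Q_0,\dots,Q_{b-1}\subseteq\{1,\dots,n\}$ of size $b$ uniformly at random. Call $\beta$ \emph{exceptional} if its support contains some block or meets every block. Let $T_r$ be the set of non-exceptional $\beta\in T$ for which $Q_r$ is the first block on which $\beta$ vanishes. Then $T_r\subseteq\Gamma_i$ for $i\in Q_r$, and in particular $\nu_d(T_0)=0$.

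Let $\Pi_r$ be the linear space on which the coordinates indexed by $Q_r$ are equal. A non-exceptional $\beta$ lies in $\Pi_r$ exactly when it vanishes on $Q_r$. Removing the exceptional points and applying \eqref{eq:residual} to $\Pi_0,\Pi_1,\dots$ in turn, we get
\[
 \nu_d(T)\le\#\{\beta\in T\text{ exceptional}\}+\sum_{r\ge1}\nu_{d-r}(T_r).
\]
Any $r$ distinct random indices all lie in the support of $\beta$ with probability at most $(d/n)^r$. So $\beta$ belongs to $T_r$ with probability at most $\theta^r$. It is exceptional with probability at most $b(d/n)^b+\theta^b\le2\theta^b\le2\theta/d\le2\theta/\|\beta\|_\infty$. Applying Lemma~\ref{lem:isolate} and taking expectations gives
\[
 \nu_d(T)\le\Bigl(2\theta+\frac{6\theta\ln n}{(1-\theta)^2}\Bigr)\sigma(T)\le12\,\theta\,\sigma(T)\ln n.\qedhere
\]
\end{proof}

The lower bound on growth rests on the linear matrix factorizations of Backelin, Herzog and Ulrich \cite{BH,HUB}, whose construction we recall in the proof.

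\begin{lemma}\label{lem:ulrich}
Let $W$ be a finite-dimensional commutative $\C$-algebra. Let $U,V\subseteq W$ be subspaces with $1\in V$, and put $\Delta=\dim VU-\dim U$. If $f$ is a sum of products of $k$ elements of $V$, then $\{g\in U:fg\in U\}$ has codimension at most $k\Delta$ in $U$.
\end{lemma}

\begin{proof}
Write $f=\sum_{j=1}^cv_{j1}\cdots v_{jk}$. Let $\zeta$ be a primitive $k$-th root of unity and $\Omega=\operatorname{diag}(1,\zeta,\dots,\zeta^{k-1})$. Let $P_j$ be the cyclic shift matrix with weights $v_{j1},\dots,v_{jk}$, so that $\Omega P_j=\zeta P_j\Omega$ and $P_j^k=v_{j1}\cdots v_{jk}\operatorname{Id}$. The matrices
\[
 G_j=\Omega^{\otimes(j-1)}\otimes P_j\otimes\operatorname{Id}^{\otimes(c-j)}
\]
have size $\rho=k^c$ and satisfy $G_lG_j=\zeta G_jG_l$ for $j<l$. By the $q$-binomial theorem at $q=\zeta$, their sum $G$ satisfies $G^k=\sum_jG_j^k=f\operatorname{Id}$.

The entries of $G$ lie in $V$, so $G$ maps $U^{\oplus\rho}$ into $(VU)^{\oplus\rho}$. Hence each of the successive conditions $Gg\in U^{\oplus\rho},\dots,G^kg\in U^{\oplus\rho}$ imposes at most $\rho\Delta$ new linear equations on $g\in U^{\oplus\rho}$. Together they imply $fg\in U^{\oplus\rho}$. Dividing by $\rho$ gives the claim.
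\end{proof}

\begin{prop}\label{prop:compare}
Let $Z\ne\Gamma$ be a scheme apolar to $F$ with $\deg Z\le|\Gamma|$. Then there are sets $A^\circ\subseteq A\subseteq\Gamma$ and an integer $\Delta\ge0$ with the following properties.
\begin{enumerate}
\item $A$ is not empty, and $A^\circ=A$ if $Z$ is reduced.
\item $\Delta+|A\setminus A^\circ|\le2\nu_d(A)$.
\item If $\Sigma\subseteq\Gamma_i$ is the common zero set of forms of degree $k$ and $A\cap\Sigma\subseteq A^\circ$, then $|A\cap\Sigma|\le k\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R$ be the coordinate ring of an affine chart containing $Z$ and $\Gamma$, and identify $S_j$ with $R_{\le j}$. By apolarity, the functional $f\mapsto f\circ F$ on $R_{\le2d+1}$ extends to a functional $\lambda_Z$ on $R$ that vanishes on the ideal of $Z$. By \eqref{eq:GM} it also extends to a linear combination $\lambda_\Gamma$ of the evaluations at the points of $\Gamma$, with all coefficients non-zero. The difference $\lambda=\lambda_Z-\lambda_\Gamma$ vanishes on $R_{\le2d+1}$. It is not zero, since otherwise $\Gamma\subseteq Z$.

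Put $W=R/\{f:\lambda(fR)=0\}$. This is a non-zero finite algebra on which the pairing $\lambda(fg)$ is perfect. Write $W=\prod_{p\in Y}W_p$ as a product of local algebras, where $Y\subseteq Z\cup\Gamma$ is its support, and set
\[
 A=Y\cap\Gamma,\qquad A^\circ=\{p\in A:W_p=\C\}.
\]
If $Z$ is reduced, then so is $W$, and $A^\circ=A$. In general $W_p$ is a quotient of $\mathcal O_{Z,p}$ for $p\in Z$, and $W_p=\C$ for $p\in\Gamma\setminus Z$. In particular, the points of $\Gamma\setminus A$ lie on $Z$, and they contribute nothing to $W$. Thus
\begin{equation}\label{eq:dimW}
 \dim W\le\deg Z-|\Gamma\setminus A|+|\Gamma\setminus Z|\le|A|+|A^\circ|,
\end{equation}
which completes the proof of (1).

Let $U$ and $V$ be the images of $R_{\le d}$ and $R_{\le1}$ in $W$, and let $\Delta=\dim VU-\dim U$. The spaces $U$ and $VU$ are orthogonal, so $\dim W\ge2\dim U+\Delta$. Evaluation at $A$ gives $\dim U\ge|A|-\nu_d(A)$. With \eqref{eq:dimW} this proves (2).

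For (3), put $T=A\cap\Sigma$. A general combination $f$ of the equations of $\Sigma$ vanishes on $T$ and at no other point of $Y$. By Lemma~\ref{lem:facet}(1), $U$ maps onto $\prod_{p\in T}W_p=\C^T$. Suppose that $g\in U$ and $fg=0$. Then $g$ lies in the factor $\C^T$. It is orthogonal to $U$, hence to all of $\C^T$, and so $g=0$. Therefore multiplication by $f$ embeds $\{g\in U:fg\in U\}$ into the kernel of $U\to\C^T$. This kernel has codimension $|T|$ in $U$, and Lemma~\ref{lem:ulrich} gives $|T|\le k\Delta$.
\end{proof}

\begin{thm}\label{thm:odd}
Let $d\ge1$.
\begin{enumerate}
\item If $n\ge2d^2+3d$, then $\crk(h_{n,2d+1})=\wrk(h_{n,2d+1})=\binom{n+d}{d}$, and $\Gamma$ is the only apolar scheme of this degree.
\item If $n\ge64d(2+\ln d)^3$, then $\wrk(h_{n,2d+1})=\binom{n+d}{d}$, and \eqref{eq:GM} is the only power sum decomposition of this length.
\end{enumerate}
\end{thm}

\begin{proof}
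Suppose that $Z\ne\Gamma$ is apolar to $F$ and has degree at most $|\Gamma|$, with $Z$ reduced in case (2). It suffices to reach a contradiction, since the coefficients in a decomposition of minimal length are determined by its points. Take $A$, $A^\circ$ and $\Delta$ from Proposition~\ref{prop:compare}.

(1) Choose $i$ as in \eqref{eq:facet} for the set $A$. By Lemma~\ref{lem:facet}(3), we may apply Proposition~\ref{prop:compare}(3) with $\Sigma=A^\circ\cap\Gamma_i$ and $k=d+1$. Using Proposition~\ref{prop:compare}(2) and $\nu_d(A\cap\Gamma_i)=0$, we find
\[
 |A\cap\Gamma_i|\le(d+1)\Delta+|A\setminus A^\circ|\le2(d+1)\nu_d(A)\le2(d+1)|A\setminus\Gamma_i|.
\]
Hence $|A|\le(2d+3)|A\setminus\Gamma_i|\le\frac{d(2d+3)}{n+1}|A|<|A|$, which is absurd.

(2) Put $L=2+\ln d$. By (1) we may assume $n<2d^2+3d\le5d^2$, so that $\ln n<2L$. The hypotheses of Lemma~\ref{lem:nullity} hold, with $b\le L$. Therefore
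\begin{equation}\label{eq:upper}
 \Delta\le2\nu_d(A)<\frac{48dL^2}{n}\,\sigma(A).
\end{equation}
Let $A_k=\{\beta\in A:\|\beta\|_\infty\le k\}$. By \eqref{eq:facet}, some $\Gamma_i$ contains at least three quarters of $A_k$. Since $A^\circ=A$, Lemma~\ref{lem:facet}(2) and Proposition~\ref{prop:compare}(3) give $|A_k|\le\frac43(k+1)\Delta$. Summation by parts yields
\[
 \sigma(A)=\frac{|A_d|}{d}+\sum_{k=1}^{d-1}\frac{|A_k|}{k(k+1)}\le\frac43\Bigl(1+\sum_{k=1}^d\frac1k\Bigr)\Delta\le\frac43L\Delta.
\]
As $\sigma(A)>0$, this and \eqref{eq:upper} give $n<64dL^3$, contrary to the hypothesis.
\end{proof}

\begin{rmk}\label{rmk:odd}
The identity \eqref{eq:GM} holds for all $n$. For $n\le d$, the terms indexed by $(d,0,\dots,0)$ and $(d-n,1,\dots,1)$ are proportional, so the decomposition is not minimal. Let $n_0(d)$ be the least integer such that $\wrk(h_{n,2d+1})=\binom{n+d}{d}$ for all $n\ge n_0(d)$. We have shown that
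\[
 d+1\le n_0(d)\le\min\bigl\{2d^2+3d,\ \lceil64d(2+\ln d)^3\rceil\bigr\}.
\]
The expectation in \cite{BMMN} is that $n_0(d)\le2d+2$, and we have not been able to prove this.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AC} E.~Angelini and L.~Chiantini, \emph{On the identifiability of ternary forms}, arXiv:1901.01796.

\bibitem{BH} J.~Backelin and J.~Herzog, \emph{On Ulrich-modules over hypersurface rings}, in: Commutative Algebra (Berkeley, 1987), Springer, 1989, 63--68.

\bibitem{BMMN} M.~Boij, J.~Migliore, R.~M.~Mir\'o-Roig and U.~Nagel, \emph{Waring and cactus ranks and Strong Lefschetz Property for annihilators of symmetric forms}, arXiv:2009.13002.

\bibitem{BE} D.~A.~Buchsbaum and D.~Eisenbud, \emph{Generic free resolutions and a family of generically perfect ideals}, Adv. Math. \textbf{18} (1975), 245--301.

\bibitem{COV} L.~Chiantini, G.~Ottaviani and N.~Vannieuwenhoven, \emph{Effective criteria for specific identifiability of tensors and forms}, arXiv:1609.00123.

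\bibitem{Gau} W.~Gautschi, \emph{Orthogonal Polynomials: Computation and Approximation}, Oxford University Press, 2004.

\bibitem{GL} F.~Gesmundo and J.~M.~Landsberg, \emph{Explicit polynomial sequences with maximal spaces of partial derivatives and a question of K.~Mulmuley}, arXiv:1705.03866.

\bibitem{GM} A.~Grundmann and H.~M.~M\"oller, \emph{Invariant integration formulas for the $n$-simplex by combinatorial methods}, SIAM J. Numer. Anal. \textbf{15} (1978), 282--290.

\bibitem{HJKKS} K.~Han, J.-H.~Ju, T.~Kim, Y.~Kim and S.~Sim, \emph{Ranks of monomials and elementary symmetric polynomials}, arXiv:2612.34894.

\bibitem{HUB} J.~Herzog, B.~Ulrich and J.~Backelin, \emph{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra \textbf{71} (1991), 187--202.

\bibitem{LO} J.~M.~Landsberg and G.~Ottaviani, \emph{Equations for secant varieties of Veronese and other varieties}, Ann. Mat. Pura Appl. \textbf{192} (2013), 569--606.

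\bibitem{Lee} H.~Lee, \emph{Power sum decompositions of elementary symmetric polynomials}, arXiv:1508.05235.

\bibitem{MPX} G.~L.~Miller, R.~Peng and S.~C.~Xu, \emph{Parallel graph decompositions using random shifts}, Proc. SPAA 2013, 196--203.

\bibitem{MVV} K.~Mulmuley, U.~V.~Vazirani and V.~V.~Vazirani, \emph{Matching is as easy as matrix inversion}, Combinatorica \textbf{7} (1987), 105--113.

\bibitem{Str} A.~H.~Stroud, \emph{Some fourth degree integration formulas for simplexes}, Math. Comp. \textbf{30} (1976), 291--294.

\end{thebibliography}

\end{document}
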